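\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\pO}{\partial\Omega}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}

\title[A short proof of Shen's theorem]{A Short Proof of Shen's Theorem on the
Dirichlet and Regularity Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cL=\operatorname{div}A\nabla$ be a real symmetric elliptic operator with
bounded measurable coefficients on a bounded Lipschitz domain. Shen proved that
the Dirichlet problem $(D)_{p'}$ and the regularity problem $(R)_q$, for a
single $q>1$, together give $(R)_p$. We present a simpler proof. If $(R)_s$ is
solvable and $s\le p$, then the $s$-th power of a maximal function of
$\nabla u$ satisfies an $A_1$ condition up to a data term. The $A_1$ constant
depends on $(D)_{p'}$ but not on $(R)_s$. So $s$ can be multiplied by a fixed
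factor, repeatedly, until it reaches $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain, and let
$\cL=\operatorname{div}A\nabla$, where $A$ is real, symmetric, bounded,
measurable and uniformly elliptic. Each $f\in C(\pO)$ determines a unique weak
solution $u=u_f\in C(\overline\Omega)\cap W^{1,2}_{\rm loc}(\Omega)$ of
\[
\cL u=0\ \text{ in }\Omega,\qquad u=f\ \text{ on }\pO. \tag{1.1}
\]
Write $\|\cdot\|_p$ for the $L^p$ norm with respect to the surface measure
$\sigma$, and $N$ for the averaged nontangential maximal operator (2.1). Let
$1<p<\infty$ and $p'=p/(p-1)$. The Dirichlet problem $(D)_p$ is called solvable
if $\|N(u_f)\|_p\le C\|f\|_p$ for all continuous $f$. The regularity problem
$(R)_p$ is called solvable if $\|N(\nabla u_f)\|_p\le C\|f\|_{W^{1,p}(\pO)}$
for all continuous $f\in W^{1,p}(\pO)$. General background may be found in
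\cite{K}.

Kenig and Pipher \cite{KP1} showed that $(R)_p$ implies $(D)_{p'}$. The
converse holds for the Laplacian \cite{V}, and as far as we know it is
undecided in general. The aim of this note is a simpler proof of the following
partial converse, due to Shen \cite{S}.

\stmt{Main Theorem}{Let $\cL$ and $\Omega$ be as above, let $1<p<\infty$, and
assume that $(D)_{p'}$ is solvable. If $(R)_q$ is solvable for some
$1<q<\infty$, then $(R)_p$ is solvable.}

The theorem is about raising the exponent. Exactly as in \cite{S}, the case
$q>p$ is disposed of by a result of Kenig and Pipher \cite[\S5]{KP1} (see also
\cite{DK,GMT}):
\[
\text{if $(R)_q$ is solvable, then so is $(R)_s$ for every $1<s<q$.} \tag{1.2}
\]
We use (1.2) for no other purpose.

For $q<p$, Shen first proves a reverse H\"older inequality for solutions that
vanish on part of the boundary. This uses the comparison principle, the Green
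function estimates and the doubling property from \cite{CFMS}, and the $B_p$
characterization of $(D)_{p'}$. He then improves $(D)_{p'}$ to
$(D)_{\bar p'}$ for some $\bar p>p$, and proves a good-$\lambda$ inequality in
the manner of \cite{CP}, involving the three exponents $q<p<\bar p$. The
extensions and analogues in \cite{DK,FL,D} build on this scheme.

Our argument has two steps. Let $\Phi(P)$ be the supremum of the averages of
$|\nabla u_f|$ over balls centered at $P\in\pO$, and let $M$ be the
Hardy--Littlewood operator on $\pO$. First we show that if $(R)_s$ is solvable
and $1<s\le p$, then
\[
M(\Phi^s)\le K\,\Phi^s+C_s\,M\big((|f|+|\nabla_tf|)^s\big), \tag{1.3}
\]
where $\nabla_t$ is the tangential gradient and \emph{$K$ depends neither on
$s$ nor on the constant in $(R)_s$} (Theorem 2.12). Second, an inequality of
this kind improves integrability by a factor $1+\varepsilon_0$ determined by
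$K$ and $\Omega$ alone (Lemma 3.1). Hence $(R)_s$ implies
$(R)_{(1+\varepsilon_0)s}$, and finitely many repetitions lead from $q$ to $p$.
There is no good-$\lambda$ inequality and no auxiliary exponent $\bar p$. The
comparison principle, the Green function, the doubling of $\cL$-harmonic
measure and the theory of $B_p$ weights are not used either.

Several ingredients are borrowed. The splitting of $u$ into a local part and a
part vanishing on a surface ball is the one in \cite{S}. Estimates like our
Lemma 2.8 appear in \cite{S,GMT,MPT,D}, and estimating a gradient by duality
with a Poisson problem is an idea from \cite{KP2,MPT}. Lemma 3.1 is the
classical reverse H\"older argument of \cite{G,CF}, with an error term as in
\cite{GM}, and rests on Stein's reverse weak type inequality \cite{St}. We
prove both lemmas in full. A single step from $(R)_s$ to some
$(R)_{s+\varepsilon}$ is already in \cite{KP1}. What we have not seen elsewhere
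is the observation that $(D)_{p'}$ makes the step uniform, so that Shen's
theorem follows by repeating it.

One may also define $(R)_p$ with $\|\nabla_tf\|_p$ on the right, as is done in
the proof in \cite{S}. That estimate, for any one exponent, forces $\pO$ to be
connected (test it on locally constant $f$). For connected $\pO$ the two
definitions agree, by subtracting the mean of $f$. So the theorem holds with
either definition.

\section{An $A_1$ type inequality}

The constants $C,c>0$ depend only on $n$, $p$, $\Omega$, the ellipticity bounds
and the constant in $(D)_{p'}$. Constants written $C_s$ may also depend on $s$
and on the constant in $(R)_s$. Functions defined in $\Omega$, gradients
included, are set equal to zero outside $\Omega$, and $\fint$ denotes an
average.

Put $\delta(x)=\operatorname{dist}(x,\pO)$ and $d=\operatorname{diam}\Omega$.
For $P\in\pO$, the surface ball $\Delta(P,r)=B(P,r)\cap\pO$ has measure
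comparable to $\min(r,d)^{n-1}$. We take $M$ to be the uncentered maximal
operator over surface balls. For $P\in\pO$ define
\begin{gather*}
N(F)(P)=\sup_{x\in\Omega,\ |x-P|<2\delta(x)}
\Big(\fint_{B(x,\delta(x)/2)}|F|^2\Big)^{1/2}, \tag{2.1}\\
\cM(F)(P)=\sup_{\rho>0}\fint_{B(P,\rho)}|F|. \tag{2.2}
\end{gather*}

Besides the maximum principle, we need three textbook facts (see
\cite[Chapter 8]{GT}, \cite[Chapter 4]{HL}). The first is the De Giorgi--Moser
estimate combined with Caccioppoli's inequality. If $\cL w=0$ in
$\Omega\cap B(x,2t)$ and $w$ vanishes, continuously or in the trace sense, on
the possibly empty set $\pO\cap B(x,2t)$, then $w$ is continuous and locally
$W^{1,2}$ in $B(x,2t)$, and
\[
\sup_{B(x,t)}|w|+t\Big(\fint_{B(x,t)}|\nabla w|^2\Big)^{1/2}
\le C\fint_{B(x,2t)}|w|. \tag{2.3}
\]
The other two hold for all $P\in\pO$ and $t>0$, because
$|B(P,t)\setminus\Omega|\ge ct^n$. Let $\omega^y$ be the $\cL$-harmonic
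measure, so that $u_f(y)=\int f\,d\omega^y$. The boundary weak Harnack
inequality \cite[Theorem 8.26]{GT} gives
\[
\omega^y(\Delta(P,5t))\ge c\qquad\text{for } y\in\Omega,\ |y-P|\le t. \tag{2.4}
\]
If $w\in W^{1,2}(B(P,t))$ vanishes outside $\Omega$, Poincar\'e's inequality
gives
\[
\fint_{B(P,t)}|w|\le Ct\fint_{B(P,t)}|\nabla w|. \tag{2.5}
\]

The first lemma, which is routine, lets us work with $\cM$ instead of $N$.

\stmt{Lemma 2.6}{For measurable $F$ on $\Omega$, $P\in\pO$ and $r>0$,
\[
\int_{B(P,r)}|F|\le Cr\int_{\Delta(P,6r)}N(F)\,d\sigma. \tag{2.7}
\]
If $\cL u=0$ in $\Omega$, then
$c\,N(\nabla u)\le\cM(\nabla u)\le C\,M(N(\nabla u))$. In particular,
$\|\cM(\nabla u)\|_s$ and $\|N(\nabla u)\|_s$ are comparable for each
$1<s<\infty$.}

\begin{proof}
Let $x\in\Omega\cap B(P,2r)$. The set $\{Q\in\pO:|x-Q|<2\delta(x)\}$ contains a
surface ball of radius $\delta(x)$ and lies in $\Delta(P,6r)$. Averaging
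$N(F)$ over this set gives
\[
\fint_{B(x,\delta(x)/2)}|F|
\le C\int_{\Delta(P,6r)}\frac{N(F)(Q)}{|x-Q|^{n-1}}\,d\sigma(Q).
\]
Integrate in $x$. By Fubini's theorem the left side then dominates
$c\int_{B(P,r)}|F|$, since $|x-y|<\delta(y)/3$ implies $|x-y|<\delta(x)/2$.
This proves (2.7), and with it $\cM(F)\le CM(N(F))$.

If $|x-P|<2\delta(x)$, then $B=B(x,\delta(x))$ lies in $B(P,3\delta(x))$. By
(2.3) for $u-\fint_Bu$ and Poincar\'e's inequality on $B$,
\[
\Big(\fint_{B(x,\delta(x)/2)}|\nabla u|^2\Big)^{1/2}
\le C\fint_B|\nabla u|\le C\,\cM(\nabla u)(P). \qedhere
\]
\end{proof}

In the next two proofs $P_0\in\pO$, $0<r\le 2d$, $B_t=B(P_0,t)$ and
$\Delta_t=\Delta(P_0,t)$. Every surface ball has the form $\Delta_r$ for such
$P_0$ and $r$.

\stmt{Lemma 2.8}{Assume that $(D)_{p'}$ is solvable. There is a function
$R\ge0$ on $\Delta_r$, with $\fint_{\Delta_r}R^p\,d\sigma\le C$, such that
every solution $w\in C(\overline\Omega)$ of $\cL w=0$ vanishing on
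$\Delta_{7r}$ satisfies
\[
\fint_{B(P,\rho)}|\nabla w|\le R(P)\fint_{B_{6r}}|\nabla w|
\qquad\text{for } P\in\Delta_r,\ 0<\rho<r. \tag{2.9}
\]}

\begin{proof}
Define a measure on $\pO$ by
$\mu(E)=r^{-1}\int_{\Omega\cap B_{6r}}\omega^y(E)\,dy$. For $h\in C(\pO)$,
(2.7), H\"older's inequality and $(D)_{p'}$ give
\[
\Big|\int h\,d\mu\Big|\le\frac1r\int_{B_{6r}}|u_h|
\le C\int_{\Delta_{36r}}N(u_h)\,d\sigma\le Cr^{(n-1)/p}\|h\|_{p'}.
\]
So $d\mu=k\,d\sigma$ with $\|k\|_p\le Cr^{(n-1)/p}$. By the maximal theorem, it
suffices to prove (2.9) with $R=C\,Mk$.

Fix $P$ and $\rho$. Let $H=\nabla w/|\nabla w|$ at the points of $B(P,\rho)$
where $\nabla w\ne0$, and $H=0$ elsewhere. Let $z\in W_0^{1,2}(\Omega)$ be the
Lax--Milgram solution of
\[
\int_\Omega A\nabla z\cdot\nabla\zeta=\int_\Omega H\cdot\nabla\zeta
\qquad\text{for all }\zeta\in W^{1,2}_0(\Omega). \tag{2.10}
\]
Then $\|\nabla z\|_{L^2(\Omega)}\le C\rho^{n/2}$, so
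$\fint_{B(P,3\rho)}|z|\le C\rho$ by (2.5). Since $\cL z=0$ away from
$\overline{B(P,\rho)}$, (2.3) shows that $|z|\le C\rho$ on
$\partial B(P,2\rho)$. As $z$ vanishes on $\pO$, (2.4) and the maximum
principle in $\Omega\setminus\overline{B(P,2\rho)}$ yield
\[
|z(y)|\le C\rho\,\omega^y(\Delta(P,10\rho))
\qquad\text{for } y\in\Omega,\ |y-P|>2\rho. \tag{2.11}
\]

Choose $\eta\in C_c^\infty(B_{5r})$ with $\eta=1$ on $B_{4r}$ and
$|\nabla\eta|\le C/r$. Test (2.10) with $\eta w$, test $\cL w=0$ with $\eta z$,
and subtract. Because $A$ is symmetric, the result is
\[
\int_{B(P,\rho)}|\nabla w|=\int_\Omega(wA\nabla z-zA\nabla w)\cdot\nabla\eta .
\]
The support of $\nabla\eta$ is covered by a bounded number of balls of radius
$r/2$ whose doubles lie in $S=B_{6r}\setminus B_{3r}$, and (2.3) applies to
both $w$ and $z$ on these balls. Using it with the Cauchy--Schwarz inequality,
and then (2.5) for $w$ and (2.11) for $z$, we get
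\[
\int_{B(P,\rho)}|\nabla w|
\le C\Big(\frac1{r^{n+1}}\int_{B_{6r}}|w|\Big)\Big(\frac1r\int_S|z|\Big)
\le C\Big(\fint_{B_{6r}}|\nabla w|\Big)\,\rho\,\mu(\Delta(P,10\rho)).
\]
Since $\mu(\Delta(P,10\rho))\le C\rho^{n-1}Mk(P)$, this is (2.9).
\end{proof}

\stmt{Theorem 2.12}{Assume that $(D)_{p'}$ is solvable. There is a constant
$K\ge1$, depending only on $n$, $p$, $\Omega$, the ellipticity bounds and the
constant in $(D)_{p'}$, with the following property. Let $1<s\le p$ and let
$(R)_s$ be solvable. For continuous $f\in W^{1,s}(\pO)$ put
$\Phi=\cM(\nabla u_f)$ and $g=|f|+|\nabla_tf|$. Then
\[
M(\Phi^s)\le K\,\Phi^s+C_s\,M(g^s)\qquad\text{on }\pO. \tag{2.13}
\]}

\begin{proof}
Fix a surface ball $\Delta=\Delta_r$. Choose $\varphi\in C_c^\infty(B_{8r})$
with $\varphi=1$ on $B_{7r}$ and $|\nabla\varphi|\le C/r$. There is a number
$\alpha$ such that
\[
\|\varphi(f-\alpha)\|_{W^{1,s}(\pO)}^s\le C_s\int_{\Delta_{Cr}}g^s\,d\sigma.
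\]
For small $r$ this is Poincar\'e's inequality on a Lipschitz graph, with
$\alpha$ a local mean of $f$. For $r\ge c$ one takes $\alpha=0$. Write
\[
u_f=\alpha+v+w,\qquad v=u_{\varphi(f-\alpha)},
\]
so that $w$ is a solution vanishing on $\Delta_{7r}$. Put $V=\cM(\nabla v)$. By
$(R)_s$ and Lemma 2.6,
\[
\fint_\Delta V^s\,d\sigma\le C_s\inf_\Delta M(g^s). \tag{2.14}
\]
This is the only use of $(R)_s$ in the proof.

Let $P,Q\in\Delta$. If $\rho\ge r$, then $B(P,\rho)\subset B(Q,3\rho)$, so
$\fint_{B(P,\rho)}|\nabla u_f|\le3^n\Phi(Q)$. If $\rho<r$, we use
$|\nabla u_f|\le|\nabla v|+|\nabla w|$ and (2.9). Since
$B_{6r}\subset B(Q,7r)$ for every $Q\in\Delta$,
\[
\fint_{B_{6r}}|\nabla w|\le\fint_{B_{6r}}|\nabla u_f|+\fint_{B_{6r}}|\nabla v|
\le2^n\Big(\inf_\Delta\Phi+\inf_\Delta V\Big).
\]
The two cases together give
\[
\Phi\le V+3^n(1+R)\Big(\inf_\Delta\Phi+\inf_\Delta V\Big)
\qquad\text{on }\Delta.
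\]
Now take $s$-th powers and average over $\Delta$. Because $s\le p$, we have
$\fint_\Delta(1+R)^s\,d\sigma\le\fint_\Delta(1+R)^p\,d\sigma\le C$, and
therefore
\[
\fint_\Delta\Phi^s\,d\sigma\le K\inf_\Delta\Phi^s+C\fint_\Delta V^s\,d\sigma
\]
with $K$ as in the statement. Insert (2.14) and take the supremum over the
surface balls containing a given point.
\end{proof}

\section{Proof of the Main Theorem}

The essential feature of the next lemma is that the size of $\psi$ has no
effect on $\varepsilon_0$.

\stmt{Lemma 3.1}{Let $K\ge1$. There is $\varepsilon_0>0$, depending only on $K$
and $\Omega$, such that if $0<\varepsilon\le\varepsilon_0$ and the nonnegative
functions $\phi\in L^1(\pO)$, $\psi\in L^{1+\varepsilon}(\pO)$ satisfy
$M\phi\le K\phi+\psi$, then
\[
\|\phi\|_{1+\varepsilon}\le C\big(\|\phi\|_1+\|\psi\|_{1+\varepsilon}\big).
\tag{3.2}
\]}

\begin{proof}
The truncations $\min(\phi,j)$ satisfy the same hypothesis, so by monotone
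convergence we may assume that $\phi$ is bounded. Let $C_1\ge1$ be such that
$\sigma(5\Delta)\le C_1\sigma(\Delta)$ for all surface balls, and let
$\lambda_0=\fint_{\pO}\phi\,d\sigma$. For $\lambda>\lambda_0$, the open set
$O_\lambda=\{M\phi>\lambda\}$ satisfies
\[
\int_{O_\lambda}\phi\,d\sigma\le C_1\lambda\,\sigma(O_\lambda). \tag{3.3}
\]
This is clear if $O_\lambda=\pO$. Otherwise, apply Vitali's covering lemma to
the balls $\Delta(P,\operatorname{dist}(P,\pO\setminus O_\lambda))$,
$P\in O_\lambda$. It gives disjoint balls $\Delta^i\subset O_\lambda$ whose
dilates $5\Delta^i$ cover $O_\lambda$. Each $5\Delta^i$ contains a point where
$M\phi\le\lambda$, so
$\int_{5\Delta^i}\phi\,d\sigma\le C_1\lambda\,\sigma(\Delta^i)$. Summing gives
(3.3).

Integrate (3.3) against $\varepsilon\lambda^{\varepsilon-1}d\lambda$ over
$(\lambda_0,\infty)$, and use $\phi\le M\phi$ a.e. For $\varepsilon\le1$ we
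obtain
\[
\int\phi^{1+\varepsilon}\,d\sigma-\lambda_0^\varepsilon\int\phi\,d\sigma
\le C_1\varepsilon\int(M\phi)^{1+\varepsilon}\,d\sigma
\le2C_1\varepsilon\int\big(K^2\phi^{1+\varepsilon}+\psi^{1+\varepsilon}\big)\,d\sigma .
\]
If $\varepsilon\le\varepsilon_0=1/(4C_1K^2)$, the term
$\phi^{1+\varepsilon}$ on the right is absorbed on the left, and (3.2) follows.
\end{proof}

\begin{proof}[\bf Proof of the Main Theorem]
By (1.2) we may assume $q<p$. Take $K$ from Theorem 2.12, and then
$\varepsilon_0$ from Lemma 3.1. We claim that
\[
(R)_s\ \Longrightarrow\ (R)_t\qquad\text{whenever }\ 1<s\le p,\quad
s<t\le(1+\varepsilon_0)s. \tag{3.4}
\]
Let $f\in W^{1,t}(\pO)$ be continuous, and let $\Phi$ and $g$ be as in Theorem
2.12. By $(R)_s$ and Lemma 2.6, $\|\Phi\|_s\le C_s\|g\|_s<\infty$. In view of
(2.13), Lemma 3.1 applies with $\phi=\Phi^s$, $\psi=C_sM(g^s)$ and
$1+\varepsilon=t/s$. Since $M$ is bounded on $L^{t/s}$,
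\[
\|\Phi\|_t^s\le C\|\Phi\|_s^s+C_s\|M(g^s)\|_{t/s}\le C'\|g\|_t^s,
\]
with $C'$ independent of $f$. As $N(\nabla u_f)\le C\Phi$, this proves (3.4).

Set $s_0=q$ and $s_{j+1}=\min\{p,(1+\varepsilon_0)s_j\}$. By (3.4), every
$(R)_{s_j}$ is solvable. The constants in these estimates may grow with $j$,
but $\varepsilon_0$ does not change, so $s_j=p$ after finitely many steps.
\end{proof}

\end{document}
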